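# Orientals are free expansions: a direct proof by normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Lafont and Métayer proved that iterating Burroni's expansion monad on the empty ω-category gives Street's cosimplicial object of orientals. We prove this directly, using a normal form for the cells of the free expansion on an oriental. The proof uses no polygraphs, atoms or loop-free orders, and neither Street's freeness theorem nor Steiner's equivalence theorem.

## 1. Introduction

Let $T$ be the monad on strict ω-categories that freely adds an expansion. Let $\mathcal T$ be the cosimplicial object it generates, with $\mathcal T_n=T^{n+1}\varnothing$. Let $\mathcal O$ be Street's cosimplicial object of orientals [S1]. Each $\mathcal O_n$ has a standard expansion whose origin is the vertex $0$. All definitions are recalled below.

**Theorem** ([ALM, Theorem 4.3.4]). *The cosimplicial objects $\mathcal T$ and $\mathcal O$ are canonically isomorphic. More precisely, there is a unique cosimplicial map $\mathcal T\to\mathcal O$ whose components preserve expansions, and it is an isomorphism.*

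**Previous work.** The only previous proof I know is that of [ALM]. It constructs a polygraph for the free expansion on a free ω-category and develops a calculus for the generators of $\mathcal T_n$. It then computes their linearized boundaries and proves that they are atomic. It concludes with two substantial theorems:

- Street's theorem that $\mathcal O_n$ is free [S1];
- Steiner's equivalence between loop-free complexes and loop-free ω-categories [St1], in the form given in [AGOR].

There are several related results. Buckley and Garner [BG] identify each oriental with an explicitly defined iterated cone, but their theorem does not give the universal property needed here. Ara and Maltsiniotis [AM2] obtain $\mathcal O$ from a join operation, which they construct using Steiner's theory. The recent treatments of parity complexes [C] and orientals [GH] also use that theory.

**What is new.** We show by hand that the comparison map $T\mathcal O_{n-1}\to\mathcal O_n$ is bijective. A nontrivial path starting at the vertex $0$ consists, uniquely, of an edge out of $0$ followed by a path in the opposite face. The same cut can be made in every dimension, and repeating it gives a unique normal form for each cell of $\mathcal O_n$ (§4). The interchange law and the expansion axioms then show that every cell of $T\mathcal O_{n-1}$ has such a normal form (§5).

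This one argument replaces all the steps of [ALM] listed above, including the two imported theorems. Compatibility with the cosimplicial maps is then formal (§6). From outside we use only basic category theory and the routine fact that tables of chains form an ω-category. We also prove the translation between tables and Street's sets of simplices (§7), since the proof in [St2] relies on Steiner's theory.

**Borrowed ideas.** Expansions are due to Burroni and, independently, to Ara and Maltsiniotis, who also found the expansion on $\mathcal O_n$ [AM1, §6 and Appendix B]. Separating the simplices that contain the apex from those that do not is also the method of [BG]. Lemma 1 is a standard use of interchange (compare [St1, Proposition 4.2]). The positivity argument in Lemma 6 is a two-block version of [St1, Proposition 5.1].

## 2. Expansions

All ω-categories are strict. We identify a cell with its identities, so the sets of $k$-cells of $D$ form a chain $D_0\subset D_1\subset\cdots$. The $p$-source and $p$-target are written $s_p$ and $t_p$, and $y*_px$ is defined when $s_py=t_px$. We use two immediate consequences of the axioms.

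**(S)** The cell $s_q(y*_px)$ is $s_qx$ for $q\le p$, and $s_qy*_ps_qx$ for $q>p$. Hence, if $x$ is a composite of $k$ members of a set closed under $s_q$, then $s_qx$ is a composite of at most $k$ members, using no new operations.

**(W)** If $e$ is an $(i+1)$-cell and $q>i$, the whiskering $z\mapsto e*_iz$ commutes with $s_q$, $t_q$ and $*_q$.

**Lemma 1.** *Let $N$ be a set of cells closed under $*_p$ and under $s_q$ for all $q>p$. Then the closure of $N$ under the operations $*_q$ with $q>p$ is still closed under $*_p$.*

*Proof.* Induct on the total number of factors, using (S) and the interchange identities, for $q>p$,
$$(y'*_qy)*_px=(y'*_px)*_q(y*_ps_qx),\qquad y*_p(x'*_qx)=(y*_px')*_q(s_qy*_px).\qquad\square$$

An **expansion** on $D$ consists of an object $o$ and a map $\xi:D\to D$ with $\xi D_k\subset D_{k+1}$, subject to the following axioms. Put
$$W_0x=x,\qquad W_{p+1}x=W_px*_p\xi s_px.$$
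We require that all composites below exist and that

- **(E1)** $s_0\xi x=o$, $\quad s_{p+1}\xi x=\xi t_px$, $\quad t_p\xi x=W_pt_px$;
- **(E2)** $\xi(y*_px)=(W_pt_{p+1}y*_p\xi x)*_{p+1}\xi y$ whenever $s_py=t_px$;
- **(E3)** $\xi\xi x=\xi x$ and $\xi o=o$.

This is the definition of [ALM, 2.2.2], with their unit axiom absorbed in our convention. There, (E1) is stated for the top-dimensional source and target of $\xi x$; the lower-dimensional formulas follow by globularity. Morphisms are ω-functors preserving $o$ and $\xi$.

**Lemma 2.** *Let $D$ have an expansion and let $f:C\to D$ be an ω-functor. The composites of members of $X=\{o\}\cup fC\cup\xi fC$ form a sub-ω-category $S$ closed under $\xi$.*

*Proof.* By (E1), $s_qX\subset X$ and $t_qX\subset S$, so $S$ is a sub-ω-category. By (E3), $\xi X\subset X$. By (E2), $\xi(y*_px)$ is a composite of $t_{p+1}y$, $\xi x$, $\xi y$ and the cells $\xi s_iy$ for $i<p$. So $\xi S\subset S$ by (S) and induction on the number of factors. $\square$

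Limits of ω-categories with expansion are computed dimensionwise, and Lemma 2 supplies solution sets. By the adjoint functor theorem, every $C$ therefore has a free expansion $\eta:C\to TC$. For $f=\eta$, the universal property gives the inclusion $S\subset TC$ a section, so $S=TC$.

The resulting monad $(T,\eta,\mu)$ defines the augmented cosimplicial object
$$\mathcal T_n=T^{n+1}\varnothing,\qquad \mathcal T(\delta_i)=T^i\eta_{T^{n-i}\varnothing},\qquad \mathcal T(\sigma_i)=T^i\mu_{T^{n-i}\varnothing}\qquad(0\le i\le n).$$
We number the copies of $T$ from the outside. Thus the newest origin is the vertex $0$, and $\eta$ corresponds to the shift $i\mapsto i+1$, as in [ALM, §§3.2–3.3].

## 3. Orientals and their expansion

Consider the augmented chain complex of the $n$-simplex. In degree $i\ge-1$ it is free on the simplices $[a_0,\dots,a_i]$ with $0\le a_0<\dots<a_i\le n$, and $\partial$ is the alternating sum of faces. In particular $\partial[a]=[\,]$. A tuple with a repeated entry means zero. We write $c\ge0$ if all coefficients of the chain $c$ are nonnegative.

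A cell of $\mathcal O_n$ is a **table** $z$ with columns $z_i=(z_i^-,z_i^+)$ for $i\ge0$. The entries $z_i^\pm$ are nonnegative $i$-chains, almost all zero, such that
$$\partial z_i^-=\partial z_i^+=z_{i-1}^+-z_{i-1}^-,\qquad\text{where } z_{-1}^-=0,\quad z_{-1}^+=[\,].$$

- The tables $s_pz$ and $t_pz$ agree with $z$ below degree $p$ and vanish above it. Their $p$th columns are $(z_p^-,z_p^-)$ and $(z_p^+,z_p^+)$ respectively.
- The composite $y*_px$ agrees with both factors below degree $p$, has $p$th column $(x_p^-,y_p^+)$, and is the sum of the factors above degree $p$.
- A monotone map $\psi$ acts on entries by $[a_0,\dots,a_i]\mapsto[\psi a_0,\dots,\psi a_i]$.

This is Steiner's description of $\mathcal O$; §7 checks that it is Street's. Note that $\mathcal O_{-1}=\varnothing$.

For $n\ge0$, let $o$ be the object given by the vertex $0$, and define a linear map by $h[a_0,\dots,a_i]=[0,a_0,\dots,a_i]$. Then $h$ preserves nonnegativity, $hh=0$, and $\partial h+h\partial=1$.

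**Lemma 3.** *The formula*
$$(\xi z)_i=(hz_{i-1}^+,\ z_i^++hz_{i-1}^-)$$
*defines an expansion on $\mathcal O_n$ with origin $o$. If $\psi(0)=0$, then $\mathcal O(\psi)$ preserves expansions.*

*Proof.* Both entries of $(\xi z)_{i+1}$ have boundary $z_i^++hz_{i-1}^--hz_{i-1}^+$, and $(\xi z)_0=([0],z_0^+)$. So $\xi z$ is a table. The dimension condition, the source formulas in (E1), and (E3) can be read off from the definition.

We claim that $W_pz$ exists, agrees with $\xi z$ below degree $p$ and with $z$ above degree $p$, and satisfies
$$(W_pz)_p^\pm=z_p^\pm+hz_{p-1}^-.$$
This holds for $p=0$. The table $\xi s_pz$ agrees with $\xi z$ below degree $p$. Its next two columns are $(hz_{p-1}^+,\,z_p^-+hz_{p-1}^-)$ and $(hz_p^-,hz_p^-)$, and the rest vanish. So the claim for $p$ implies that $W_pz*_p\xi s_pz$ exists and satisfies the claim for $p+1$. In particular $W_pt_pz=t_p\xi z$, which completes (E1).

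For (E2), put $w=W_pt_{p+1}y$. The tables $w$, $\xi x$, $\xi y$ and $\xi(y*_px)$ agree below degree $p$, and $w_p=((\xi x)_p^+,(\xi y)_p^+)$. So $w*_p\xi x$ exists and agrees with $\xi y$ in degrees at most $p$. Its next column is
$$(y_{p+1}^++hx_p^+,\ \ y_{p+1}^++x_{p+1}^++hx_p^-).$$
The first entry is $(\xi y)_{p+1}^+$, because $x_p^+=y_p^-$. Thus $(w*_p\xi x)*_{p+1}\xi y$ exists, and its columns are
$$(\xi y)_i\ \ (i\le p),\qquad (hy_p^+,\ y_{p+1}^++x_{p+1}^++hx_p^-),\qquad (\xi x)_i+(\xi y)_i\ \ (i>p+1).$$
These are the columns of $\xi(y*_px)$.

Finally, if $\psi(0)=0$ then $\psi$ commutes with $h$. $\square$

## 4. Cutting a cell

Fix $n\ge0$. Let $C\subset\mathcal O_n$ consist of the tables that do not involve the vertex $0$. The map $\mathcal O(\delta_0)$ identifies $\mathcal O_{n-1}$ with $C$.

Call a chain **conical** if all its simplices contain $0$, and **basal** if none does. Every chain is uniquely $c=\flat c+h\ell c$ with $\flat c$ and $\ell c$ basal. The two summands are its basal and conical parts. We have
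$$\partial c=(\partial\flat c+\ell c)-h\partial\ell c.$$
It follows that $\ell\partial=-\partial\ell$, and also:

**(P)** The boundary of a basal chain is basal. The boundary of a nonnegative conical chain has nonnegative basal part.

Call a cell $z$ **$p$-conical** if $z_i^-$ is conical for all $i>p$, and **$p$-basal** if $z_i^+$ is basal for all $i>p$. Every $p$-cell is both.

**Lemma 4.** *If $c\ge0$ has degree $q\ge0$ and $\partial c=0$, then $c=0$. Hence a cell $z$ with $z_0^-=z_0^+$ is an object.*

*Proof.* Suppose $c\ne0$, and let $[a_0,\dots,a_q]$ be its lexicographically least simplex. Any simplex of $c$ with face $[a_0,\dots,a_{q-1}]$ has its extra vertex last. So all occurrences of this face in $\partial c$ have the same sign, and $\partial c\neq0$. For the second assertion, apply the first to $z_1^\pm,z_2^\pm,\dots$ in turn. $\square$

**Lemma 5.**

1. *Every cell $z\notin C\cup\{o\}$ has $z_0^-=[0]\ne z_0^+$, and $(\pi z)_i^\pm=\ell z_{i+1}^\mp$ defines a cell $\pi z$ of $C$. For $x\in C$ we have $\pi\xi x=x$.*
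2. *The $0$-basal cells are $o$ and the cells of $C$. The $0$-conical cells are the objects and the cells $\xi x$ with $x\in C$.*

*Proof.* (1) For any cell $z$, put $x_i^\pm=\ell z_{i+1}^\mp\ge0$ for $i\ge-1$. Since $\ell\partial=-\partial\ell$, we have $\partial x_i^\pm=x_{i-1}^+-x_{i-1}^-$ for $i\ge0$. Each of $x_{-1}^\pm$ is $0$ or $[\,]$, and $x_{-1}^+-x_{-1}^-=\partial x_0^+\ge0$. This leaves three cases.

- Both are $0$. Lemma 4 shows successively that all $x_i^\pm$ vanish, so $z\in C$.
- Both are $[\,]$. Then $z_0^-=z_0^+=[0]$, so $z=o$ by Lemma 4.
- $x_{-1}^-=0$ and $x_{-1}^+=[\,]$. Then $z_0^-=[0]\ne z_0^+$, and $x$ is a cell of $C$.

The identity $\pi\xi x=x$ is immediate from the formulas.

(2) The listed cells have the stated properties. Conversely, let $z\notin C\cup\{o\}$. It is not $0$-basal, since $\ell z_1^+=(\pi z)_0^-\ne0$. If it is $0$-conical, it has the same negative entries as $\xi\pi z$. Negative entries determine a table, by $z_i^+=z_i^-+\partial z_{i+1}^-$, so $z=\xi\pi z$. Lastly, a $0$-conical cell of $C$ has $z_i^-=0$ for all $i>0$, and so is an object. $\square$

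**Lemma 6 (cutting).**

1. *A $(p+1)$-conical cell is uniquely $u*_pa$, where $u$ is a $p$-basal $(p+1)$-cell and $a$ is $p$-conical.*
2. *A $(p+1)$-basal cell is uniquely $b*_pv$, where $b$ is $p$-basal and $v$ is a $p$-conical $(p+1)$-cell.*

*Conversely, all such composites are $(p+1)$-conical and $(p+1)$-basal respectively.*

*Proof.* The converse is clear. Given a cell $z$, write $z_{p+1}^-=\alpha+\beta$ with $\alpha$ conical and $\beta$ basal, and put
$$m=z_p^-+\partial\alpha=z_p^+-\partial\beta.$$
By (P), the first expression has nonnegative basal part and the second has nonnegative conical part. So $m\ge0$.

(1) An equation $z=u*_pa$ of the required kind forces $u_{p+1}^\pm=\beta$, and hence
$$u_p=(m,z_p^+),\qquad a_p=(z_p^-,m),\qquad a_{p+1}=(\alpha,\ z_{p+1}^+-\beta).$$
All other columns of $a$, and the lower columns of $u$, must be those of $z$. These data satisfy the boundary equations. The only entry whose nonnegativity remains to be checked is
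$$z_{p+1}^+-\beta=\alpha+\partial z_{p+2}^-.$$
The left side has nonnegative conical part. The right side has nonnegative basal part by (P), since $z_{p+2}^-$ is conical.

(2) Here $z_{p+1}^+-z_{p+1}^-=\partial z_{p+2}^+$ is basal, so $\alpha$ is also the conical part of $z_{p+1}^+$. An equation $z=b*_pv$ forces $v_{p+1}^\pm=\alpha$, and hence
$$v_p=(z_p^-,m),\qquad b_p=(m,z_p^+),\qquad b_{p+1}=(\beta,\ \flat z_{p+1}^+).$$
All other columns of $b$, and the lower columns of $v$, must be those of $z$. These data are tables of the required kinds. $\square$

## 5. The free expansion on an oriental

Let $F=TC$, and let $\phi:F\to\mathcal O_n$ be the expansion-preserving extension of the inclusion of $C$. We show that $\phi$ is bijective. Since $\phi\eta$ is injective, we may regard $C$ as a sub-ω-category of $F$. It does not contain $o$.

Define sets of **normal forms** in $F$ by
$$A_0=\{o\}\cup C_0\cup\xi C,\qquad B_0=\{o\}\cup C,$$
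$$A_{p+1}=\{u*_pa: u\in B_p\cap F_{p+1},\ a\in A_p\},$$
$$B_{p+1}=\{b*_pv: b\in B_p,\ v\in A_p\cap F_{p+1}\}.$$
Here and below, only composites that are defined are meant.

**Lemma 7.**

1. *For $q>p$, the set $A_p$ is closed under $s_q$, and $B_p$ is closed under $s_q$ and $t_q$.*
2. *The map $\phi$ sends $A_p$ bijectively onto the $p$-conical cells, and $B_p$ bijectively onto the $p$-basal cells. The expressions $u*_pa$ and $b*_pv$ for members of $A_{p+1}$ and $B_{p+1}$ are unique.*
3. *For $q\ge p$, the set $B_p$ is closed under $*_q$.*

*Proof.* Each part is an induction on $p$.

(1) Use (E1) for $p=0$. For the step, $s_q(u*_pa)=u*_ps_qa$, and similarly for $b*_pv$.

(2) The case $p=0$ is Lemma 5. Assume the bijections for $p$. They restrict to bijections on $(p+1)$-cells, because both sets are closed under $s_{p+1}$. Lemma 6 then gives the uniqueness of the expressions and the bijections for $p+1$.

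(3) The case $p=0$ is clear. Suppose that $q\ge p+1$ and that $(b'*_pv')*_q(b*_pv)$ is a composite of members of $B_{p+1}$. Then $s_qb'*_pv'=t_qb*_pv$. By (1) and uniqueness, $v'=v$ and $s_qb'=t_qb$. So the composite is $(b'*_qb)*_pv$, which lies in $B_{p+1}$. $\square$

Put $N_p=\{b*_pa: b\in B_p,\ a\in A_p\}$. By Lemma 7(1), this set is closed under $s_q$ for $q>p$.

**Lemma 8.** *For every $p\ge0$:*

$(H_p)$ *Every cell of $F$ is a composite of members of $N_p$ under operations $*_q$ with $q>p$.*

*Consequently, every $(p+1)$-cell of $F$ is $u*_pv$ for some $(p+1)$-cells $u\in B_p$ and $v\in A_p$, and $\phi$ is injective on $F_{p+1}$.*

*Proof.* We first deduce the consequences from $(H_p)$. Write a $(p+1)$-cell $z$ as in $(H_p)$, with rightmost factor $b*_pa$. By (S),
$$z=s_{p+1}z=s_{p+1}b*_ps_{p+1}a.$$
This has the stated form. Thus $F_{p+1}\subset A_{p+1}$, and $\phi$ is injective on $A_{p+1}$.

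We prove $(H_p)$ by induction. The set $N_0$ consists of $o$, the cells of $C$, and the cells $y*_0\xi x$ with $x,y\in C$. It contains $\xi C$. It is closed under $*_0$, because $s_0\xi x=o$ and the only member of $N_0$ with $0$-target $o$ is $o$ itself. So Lemmas 1 and 2 give $(H_0)$.

Now assume $(H_p)$. We use the interchange identities
$$b*_pa=(b*_pt_{p+1}a)*_{p+1}(s_{p+1}b*_pa),\tag{I}$$
$$b*_pa=(t_{p+1}b*_pa)*_{p+1}(b*_ps_{p+1}a).\tag{II}$$

**Step 1: $N_p\subset N_{p+1}$.** Let $b*_pa\in N_p$. Write $t_{p+1}a=u*_pv$ with $(p+1)$-cells $u\in B_p$ and $v\in A_p$. The first factor in (I) is then $(b*_pu)*_pv$, which lies in $B_{p+1}$ by Lemma 7(3). The second factor lies in $A_{p+1}$.

**Step 2: $A_{p+1}*_{p+1}B_{p+1}\subset N_p$.** If $(u*_pa)*_{p+1}(b*_pv)$ is defined, then
$$u*_ps_{p+1}a=t_{p+1}b*_pv.$$
Both sides are expressions for a member of $A_{p+1}$. By uniqueness, $u=t_{p+1}b$ and $v=s_{p+1}a$. By (II), the composite is $b*_pa$.

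**Step 3: $A_{p+1}$ is closed under $*_{p+1}$.** Unwinding the definition, a member of $A_{p+1}$ is uniquely $u*_pM(a)$, where $a\in A_0$, $u\in B_p\cap F_{p+1}$, and
$$M(z)=e_{p-1}*_{p-1}(\cdots*_1(e_0*_0z)),\qquad e_i\in B_i\cap F_{i+1}.$$
For $p=0$, $M$ is the identity. By (W), $M$ commutes with $s_q$, $t_q$ and $*_q$ for $q\ge p$, and whether $u*_pM(z)$ is defined depends only on $t_pz$.

If $a$ is an object, then $u*_pM(a)$ is a $(p+1)$-cell, hence an identity for $*_{p+1}$. So it suffices to consider $c'*_{p+1}c$ with
$$c'=u'*_pM'(\xi x),\qquad c=u*_pM(\xi y),\qquad x,y\in C.$$
Put $w=W_pt_{p+1}y$, so that $t_{p+1}\xi y=w*_p\xi s_py$. The equation $s_{p+1}c'=t_{p+1}c$ reads
$$u'*_pM'(\xi t_px)=(u*_pM(w))*_pM(\xi s_py).\tag{III}$$

We claim that $u*_pM(w)\in B_p\cap F_{p+1}$. This cell is a composite of $u$, $t_{p+1}y$, and cells of dimension at most $p$. So it is a $(p+1)$-cell whose image under $\phi$ is $p$-basal. That image has a preimage in $B_p\cap F_{p+1}$ by Lemma 7, and $\phi$ is injective on $F_{p+1}$ by $(H_p)$. This proves the claim.

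Both sides of (III) are therefore normal forms. Uniqueness gives
$$u'=u*_pM(w),\qquad M'=M,\qquad \xi t_px=\xi s_py.$$
Applying $\pi\phi$ to the last equation gives $t_px=s_py$, so $y*_px$ exists in $C$. By (E2) and (W),
$$c'*_{p+1}c=u*_pM\big((w*_p\xi x)*_{p+1}\xi y\big)=u*_pM\big(\xi(y*_px)\big)\in A_{p+1}.$$

**Conclusion.** Write $A,B,N$ for $A_{p+1},B_{p+1},N_{p+1}$, and write $*_{p+1}$ as juxtaposition. Steps 1 and 2 give $AB\subset BA$. Step 3 gives $AA\subset A$, and Lemma 7(3) gives $BB\subset B$. Hence
$$NN=BABA\subset BBAA\subset BA=N.$$
By Lemma 1, the closure of $N$ under the operations $*_q$ with $q>p+1$ is closed under all $*_q$ with $q>p$. It contains $N_p$ by Step 1, so it is all of $F$ by $(H_p)$. This is $(H_{p+1})$. $\square$

By Lemma 8, $\phi$ is injective. By Lemma 7(2) it is surjective, since every $p$-cell is $p$-conical. We have proved:

**Proposition 9.** *For every $n\ge0$, the expansion-preserving map $\phi_n:T\mathcal O_{n-1}\to\mathcal O_n$ with $\phi_n\eta=\mathcal O(\delta_0)$ is an isomorphism.*

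## 6. Proof of the theorem

Put $\theta_{-1}=\mathrm{id}_\varnothing$ and $\theta_n=\phi_n\circ T\theta_{n-1}$. By Proposition 9, for $n\ge0$ the map $\theta_n:\mathcal T_n\to\mathcal O_n$ is an expansion-preserving isomorphism. By naturality of $\eta$,
$$\theta_n\,\mathcal T(\delta_0)=\mathcal O(\delta_0)\,\theta_{n-1}.$$
Since $\mathcal T_n$ is the free expansion on $\mathcal T_{n-1}$, this equation determines an expansion-preserving $\theta_n$ from $\theta_{n-1}$. This proves uniqueness.

It remains to show that $\theta_n\mathcal T(\psi)=\mathcal O(\psi)\theta_m$ for every monotone $\psi:[m]\to[n]$. We induct on $m+n$. The case $m=-1$ is trivial.

If $\psi(0)>0$, write $\psi=\delta_0\psi'$. The result follows from the displayed equation and the induction hypothesis for $\psi'$.

If $\psi(0)=0$, then $\psi$ is a composite of maps $\sigma_i$ and of maps $\delta_i$ with $i>0$. Since $\mu$ and all maps $Tf$ preserve expansions, so does $\mathcal T(\psi)$. By Lemma 3, so does $\mathcal O(\psi)$. It therefore suffices to compare the two sides after precomposing with $\eta=\mathcal T(\delta_0)$. By the induction hypothesis for $\psi\delta_0$,
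$$\theta_n\mathcal T(\psi)\,\eta=\theta_n\mathcal T(\psi\delta_0)=\mathcal O(\psi\delta_0)\theta_{m-1}=\mathcal O(\psi)\theta_m\,\eta.\qquad\square$$

## 7. Tables are Street's cells

Street uses sets of simplices in place of chains ([S1, §2]; we follow the formulation of [S2], recalled in [BG, §4]). For a set $S$ of simplices, let $S^+$ and $S^-$ be the sets of even and odd faces of its members. A cell in Street's sense is a family of sets $z_i^\pm$ of $i$-simplices, almost all empty, with $z_0^\pm$ singletons. Each $S=z_{i+1}^\pm$ must satisfy two conditions:

- Distinct members of $S$ share no even face and no odd face.
- $z_i^+=(z_i^-\cup S^+)\setminus S^-$ and $z_i^-=(z_i^+\cup S^-)\setminus S^+$.

The operations are those of §3, with unions in place of sums. A monotone map acts by taking images of simplices and discarding the degenerate ones.

Identify sets with chains whose coefficients are $0$ or $1$. Let $\partial^+$ and $\partial^-$ be the linear maps sending a simplex to the sum of its even faces and of its odd faces respectively. The two conditions say exactly that
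$$z_i^-+\partial^+S=z_i^++\partial^-S$$
and that this chain is a set. So each of Street's cells is a table.

The converse follows from the next lemma, applied to $s_{i+1}z$ and $t_{i+1}z$. The lemma also shows that all entries of all tables are sets. Hence the sums in §3 are unions, and the two descriptions give the same cosimplicial ω-category.

**Lemma 10.** *For every $k$-cell $z$ of $\mathcal O_n$, in the sense of §3, the chain*
$$\Sigma_k(z)=z_{k-1}^-+\partial^+z_k^+=z_{k-1}^++\partial^-z_k^+$$
*is a set.*

*Proof.* Induct on $n$, starting from the empty $\mathcal O_{-1}$. The cases $k=0$ and $z=o$ are trivial, and the case $z\in C$ is the induction hypothesis.

Otherwise, Lemma 5 gives a $(k-1)$-cell $x=\pi z$ and a $k$-cell $y=\pi\xi z$ of $C$. They satisfy $x_i^+=\ell z_{i+1}^-$ and $y_i^+=\flat z_i^+$. Deleting the initial vertex $0$ reverses the parity of the other positions, and an odd face never omits the initial vertex. Thus $\ell\partial^+=\partial^-\ell$ and $\flat\partial^-=\partial^-\flat$. Applying $\ell$ to the first expression for $\Sigma_k(z)$ and $\flat$ to the second, we get
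$$\ell\,\Sigma_k(z)=\Sigma_{k-1}(x),\qquad \flat\,\Sigma_k(z)=\Sigma_k(y).$$
Both are sets by induction, so $\Sigma_k(z)$ is a set. $\square$
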